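\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\baselineskip=17pt

\title{Slow entropy of Gaussian systems and their factors}
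\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The entropy of a Gaussian system is zero if its spectral measure is singular, and infinite otherwise. Kanigowski, Katok, and Wei asked for the slow entropy of these systems, and Vershik, Veprev, and Zatitskii asked for their scaling entropy. We compute both, for every spectral measure: the logarithm of the number of distinguishable orbit segments of length $n$ is comparable to the number of arcs of length $1/n$ needed to carry most of the measure. We also compute the scaling entropy of every factor. The main ingredient is that, for any prescribed growth rate, the largest factor growing at most at that rate is generated by Gaussian variables. As an application, a system of polynomial complexity is disjoint from a Gaussian system whenever one of the two is mixing. The same method shows that ergodic Gaussian actions of Kazhdan groups are disjoint from all smooth actions on compact manifolds.
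\end{abstract}

\maketitle

\section{Introduction}

A Gaussian system is an invertible measure-preserving system $(Y,\nu,S)$ whose sigma-algebra is generated by a closed invariant subspace $H\neq\{0\}$ of $L^2(\nu)$ consisting of centered Gaussian variables.\footnote{All probability spaces are standard, and functions on them are real-valued. Invariance means invariance under both $S$ and $S^{-1}$. Ergodicity is not assumed unless it is stated.} Each $u\in H$ determines a symmetric measure $\sigma_u$ on $\T=\R/\Z$ by
\[
\int_Y (u\circ S^j)\,u\,d\nu=\int_\T e^{2\pi i j\theta}\,d\sigma_u(\theta),\qquad j\in\Z.
\]
There is a unit vector $\xi\in H$ with $\sigma_u\ll\sigma_\xi$ for all $u\in H$, and we call $\sigma=\sigma_\xi$ a spectral measure of $Y$. Every symmetric probability measure arises in this way. The system is ergodic, and then weakly mixing, exactly when $\sigma$ has no atoms. A Gaussian factor is a factor generated by a closed invariant subspace of $H$. Every factor lies in a smallest Gaussian factor, its Gaussian hull; see Section~\ref{sec:gaussian}. For the standard facts on Gaussian systems and Gaussian spaces we refer to \cite[Chapter~14]{cfs} and \cite{janson}.

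Gaussian systems are a basic source of examples in ergodic theory, since their spectral properties can be prescribed through $\sigma$. Their entropy, on the other hand, retains very little of $\sigma$. The following result goes back to Pinsker; see \cite{delarue}.

\begin{theorem}[Entropy of Gaussian systems]\label{thm:classical}
An ergodic Gaussian system has zero entropy if its spectral measure is singular, and infinite entropy otherwise.
\end{theorem}

Systems of zero entropy can be told apart by the slow entropy of Katok and Thouvenot \cite{kt}, by the closely related complexity of Ferenczi \cite{ferenczi}, and by the scaling entropy introduced by Vershik (see \cite{vvz}). These invariants are known for several classes of parabolic systems, such as quasi-unipotent flows \cite{kvw}.

Let us recall the definitions. Given a system $(X,\mu,T)$ and a finite partition $P$, let $d_{P,n}(x,x')$ be the proportion of times $0\leq j<n$ at which $T^jx$ and $T^jx'$ lie in different cells. For $0<\eps<1$, let $B_P(n,\eps)$ be the least number of closed $d_{P,n}$-balls of radius $\eps$ whose union has measure at least $1-\eps$. The upper slow entropy with respect to a scale $a_n(t)$ is the supremum of all $t>0$ such that
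\[
\limsup_{n\to\infty}\frac{B_P(n,\eps)}{a_n(t)}>0
\]
for some $P$ and $\eps$, where $\sup\emptyset=0$. The lower slow entropy is defined with $\liminf$.

Scaling entropy does not require a choice of scale. A gauge is a function $\Psi\colon\N\times(0,1)\to[1,\infty)$ which is non-increasing in the second variable. For non-negative functions on $\N\times(0,1)$, write $\Phi\preceq\Psi$ if for every $\eps$ there are $\delta$ and $C$ such that $\Phi(n,\eps)\leq C\Psi(n,\delta)$ for all $n$. Write $\Phi\asymp\Psi$ if also $\Psi\preceq\Phi$. Choose finite partitions $P_1\leq P_2\leq\cdots$ which generate the sigma-algebra of $X$. The scaling entropy of $X$ is the $\asymp$-class of the gauge\footnote{This is the definition of \cite{vvz} applied to the metric $\rho=\sum_k2^{-k}d_{P_k,1}$, because $2^{-k}d_{P_k,1}\leq\rho\leq d_{P_k,1}+2^{-k}$. The class does not depend on the partitions; see Lemma~\ref{lem:comparison}.}
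\[
\cH_X(n,\eps):=1+\log B_{P_{\lceil1/\eps\rceil}}(n,\eps).
\]

The problem of finding these invariants for Gaussian systems appears in the surveys of both theories. Kanigowski, Katok, and Wei ask in \cite[Question~6.4.2]{kkw}:
\begin{quote}
Can we get estimates of the slow entropy of Gaussian systems?
\end{quote}
Among their open questions, Vershik, Veprev, and Zatitskii list the following \cite[Appendix~B]{vvz}:
\begin{quote}
It is also of interest to compute the scaling entropy of Gaussian automorphisms with simple singular or purely singular spectra.
\end{quote}

We solve both problems, with no restriction on the spectral measure. Call $[k/n,(k+1)/n)$, for $0\leq k<n$, an $n$-arc. For a probability measure $\sigma$ on $\T$, let $N_\sigma(n,\eps)$ be the least number of $n$-arcs whose union has $\sigma$-measure at least $1-\eps$.

\begin{theorem}\label{thm:main}
Let $Y$ be a Gaussian system with spectral measure $\sigma$. Then
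\[
\cH_Y\asymp N_\sigma.
\]
Moreover, the following hold.
\begin{enumerate}
\item[(i)] For every finite partition $P$ and every $\eps\in(0,1)$, there are $C>0$ and $\delta\in(0,1)$ such that $\log B_P(n,\eps)\leq CN_\sigma(n,\delta)$ for all $n$.
\item[(ii)] For every $C>0$ and $\delta\in(0,1)$, there are a finite partition $P$ and $\eps\in(0,1)$ such that $\log B_P(n,\eps)\geq CN_\sigma(n,\delta)$ for all $n$.
\item[(iii)] The scaling entropy of any non-trivial factor of $Y$ is the class of $N_\tau$, where $\tau$ is a spectral measure of its Gaussian hull.
\end{enumerate}
\end{theorem}

Since $C$ is arbitrary in (ii), the theorem gives the exact slow entropy at every scale: in its definition, one replaces $B_P(n,\eps)$ by $\exp(CN_\sigma(n,\delta))$, and the choice of $P$ and $\eps$ by that of $C$ and $\delta$. For instance, if $a_n(t)=e^{tb_n}$ with $b_n\to\infty$, then the upper slow entropy is zero when $N_\sigma(n,\delta)=o(b_n)$ for every $\delta$, and is infinite otherwise. The case $b_n=n$ is Theorem~\ref{thm:classical}.

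Our first application concerns disjointness. Recall that two systems are disjoint if the product measure is their only joining. Thouvenot \cite{thouvenot} proved that ergodic Gaussian systems are disjoint from systems with minimal self-joinings. Del Junco and Lema\'nczyk \cite{djl} extended this to simple systems, and hence to horocycle flows. Ryzhikov and Thouvenot \cite{rt} and Lema\'nczyk, Parreau, and Roy \cite{lpr} went on to treat distally simple systems, and the latter authors also treated a class of systems with singular spectrum. Each of these results assumes either a description of the self-joinings or singularity of the spectrum. For mixing systems, a bound on the complexity turns out to be enough.

\begin{theorem}\label{thm:mixing}
Let $X$ be a system, and suppose that there is a sequence $n_k\to\infty$ such that
\[
\log B_P(n_k,\eps)=O_{P,\eps}(\log n_k)
\]
for every finite partition $P$ and every $\eps\in(0,1)$. Let $Y$ be a Gaussian system. If $X$ or $Y$ is mixing, then $X$ and $Y$ are disjoint.
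\end{theorem}

The complexity bound holds for every invariant measure of a diffeomorphism of a compact manifold whose derivatives grow at most polynomially. Passing to time-one maps, we see that every mixing smooth time-change of a unipotent flow or a nilflow on a compact homogeneous space is disjoint from every Gaussian flow; see \cite{ravotti,afru} for mixing of such time-changes. Example~\ref{ex:rates} shows that weak mixing would not suffice in Theorem~\ref{thm:mixing}.

Our second application is to other acting groups. Gaussian actions of a countable group are defined as above, with $H$ invariant under the whole group.

\begin{theorem}\label{thm:kazhdan}
Let $\Gamma$ be a countable group with Kazhdan's property $(T)$, acting by Lipschitz homeomorphisms on a compact Riemannian manifold $X$ and preserving a Borel probability measure $\mu$. Then $(X,\mu)$ is disjoint from every ergodic Gaussian action of $\Gamma$. In particular, no non-trivial factor of such a Gaussian action has a $C^1$ model on a compact manifold.
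\end{theorem}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

The proof has a structural part and a computational part. The first reduces the theorem to a statement about a single Gaussian variable, and the second establishes that statement.

We work with functions in place of partitions. Given a gauge $\Psi$, we call a function $\Psi$-slow if its orbit segments of length $n$ can be approximated in mean square using a list of vectors whose size has logarithm $\preceq\Psi$; see Definition~\ref{def:slow}. The slow functions form the $L^2$-space of a factor, which plays the role of the Pinsker factor at the rate $\Psi$.

The difficulty with an arbitrary factor of a Gaussian system is that it need not contain any non-zero element of $H$. The factor of all sets invariant under $y\mapsto-y$ is the simplest example. Thus estimates for Gaussian vectors do not apply to it directly. The following statement removes this difficulty.

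\begin{proposition}\label{prop:slow_gaussian}
Let $Y$ be a Gaussian system and let $\Psi$ be a gauge. A function in $L^2(\nu)$ is $\Psi$-slow if and only if it is measurable with respect to the sigma-algebra generated by the $\Psi$-slow elements of $H$.
\end{proposition}

Proposition~\ref{prop:slow_gaussian} is the analogue, at every growth rate, of the classical fact that the Pinsker factor of a Gaussian system is the Gaussian factor given by the singular part of $\sigma$. To prove it, we start with a slow function $F$ and form the slow function $F((y+y')/\sqrt2)$ on $Y\times Y$. Integrating out $y'$ against any weight preserves slowness, because the integral can be replaced by a finite sample of points $y'$ whose orbits are fixed in advance. Exponential weights then show that every gradient of the Laplace transform of $F$ is a slow element of $H$. Finally, $F$ is measurable with respect to these gradients.

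For a single Gaussian variable, the orbit segment is a Gaussian vector. Its covariance is the $\sigma$-average of the projections onto the vectors $(e^{2\pi ij\theta})_{0\leq j<n}$. Up to a small error, each $n$-arc contributes boundedly many dimensions, which gives the upper bound. The large sieve inequality shows that different arcs contribute essentially different dimensions, which gives the lower bound.

\section{Slow functions}\label{sec:slow}

With a view to Theorem~\ref{thm:kazhdan}, this section and the next treat measure-preserving actions of a countable group $\Gamma$. Fix finitely supported probability measures $p_n$ on $\Gamma$. Let $E_n$ be the space of real functions on the support of $p_n$, with the Euclidean norm
\[
|a|_n^2:=\sum_\gamma p_n(\gamma)a(\gamma)^2.
\]
For $\Gamma=\Z$, we take $p_n$ to be uniform on $\{0,\dots,n-1\}$.

\begin{definition}[Slow function]\label{def:slow}
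Let $(X,\mu)$ be a $\Gamma$-system and let $f\in L^2(\mu)$. Put $f^{[n]}(x):=(f(\gamma x))_\gamma\in E_n$. An $(n,\eps)$-code for $f$ is a non-empty finite set $\cC\subseteq E_n$ such that
\[
\int_X\dist\bigl(f^{[n]}(x),\cC\bigr)^2\,d\mu(x)\leq\eps^2.
\]
Let $h_f(n,\eps)$ be the minimum of $\log|\cC|$ over these codes. We call $f$ $\Psi$-slow if $h_f\preceq\Psi$, and we write $V_\Psi(X)$ for the set of $\Psi$-slow functions.
\end{definition}

Codes exist because $f^{[n]}$ is a square-integrable vector in a finite-dimensional space. The function $h_f$ depends only on the law of the process $(f(\gamma x))_{\gamma\in\Gamma}$. In particular, it does not change when $f$ is lifted to an extension.

By invariance of $\mu$, the $L^2$-norm of $x\mapsto|f^{[n]}(x)|_n$ equals $\|f\|_2$. Keeping a code, adding two codes, and applying an $L$-Lipschitz function $\psi\colon\R\to\R$ to every coordinate of a code therefore give, respectively,
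\begin{align}
h_g(n,\eps+\|f-g\|_2)&\leq h_f(n,\eps),\label{eq:perturb}\\
h_{f+g}(n,\eps+\eps')&\leq h_f(n,\eps)+h_g(n,\eps'),\label{eq:sum}\\
h_{\psi\circ f}(n,L\eps)&\leq h_f(n,\eps).\label{eq:lip}
\end{align}

\begin{lemma}\label{lem:algebra}
There is a sub-sigma-algebra $\cA$ such that $V_\Psi(X)=L^2(\cA)$. If $\Gamma=\Z$, then $\cA$ is invariant.
\end{lemma}

\begin{proof}
By \eqref{eq:sum} and \eqref{eq:lip}, the set $V_\Psi(X)$ is a linear subspace which is stable under $f\mapsto|f|$. It contains the constants, and it is closed by \eqref{eq:perturb}. A closed vector sublattice of $L^2(\mu)$ containing the constants is the $L^2$-space of a sub-sigma-algebra. If $\Gamma=\Z$, then $f$ and $f\circ T$ define processes with the same law, which gives invariance.
\end{proof}

The next lemma provides two ways of moving slow functions from one system to another. The use of conditionally independent copies in (i) comes from Lema\'nczyk, Parreau, and Thouvenot \cite{lpt}; see also \cite{kklr} for general classes closed under joinings and factors. Part (ii) is a counterpart of the formula for the Pinsker factor of a product.

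\begin{lemma}[Averages of slow functions]\label{lem:averages}
Let $(X,\mu)$ and $(Y,\nu)$ be $\Gamma$-systems.
\begin{enumerate}
\item[(i)] If $\lambda$ is a joining of $X$ and $Y$ and $f\in V_\Psi(X)$, then $\E_\lambda(f\mid Y)\in V_\Psi(Y)$.
\item[(ii)] If $F\in V_\Psi(X\times Y)$, where $X\times Y$ carries the product measure, and $g\in L^2(\nu)$ is arbitrary, then
\[
G(x):=\int_YF(x,y)g(y)\,d\nu(y)
\]
belongs to $V_\Psi(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $F:=\E_\lambda(f\mid Y)$, let $\eps>0$, and choose a positive integer $r\geq\|f\|_2^2/\eps^2$. Disintegrate $\lambda=\int\lambda_y\otimes\delta_y\,d\nu(y)$, and give $X^r\times Y$ the invariant measure $\int\lambda_y^{\otimes r}\otimes\delta_y\,d\nu(y)$. Conditionally on $y$, the variables $f(x_l)$ are independent with mean $F(y)$. Hence their average $A$ satisfies
\[
\|A-F\|_2\leq\|f\|_2/\sqrt r\leq\eps.
\]
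By \eqref{eq:perturb}--\eqref{eq:lip}, we get $h_F(n,2\eps)\leq h_A(n,\eps)\leq r\,h_f(n,\eps)$. As $r$ does not depend on $n$, this proves (i).

For (ii), note that $\|G\|_2\leq\|F\|_2\|g\|_2$. Since $V_\Psi(X)$ is a closed subspace, we may assume that $|g|\leq1$. Let $\eps>0$ and choose a positive integer $r\geq\|F\|_2^2/\eps^2$. On $X\times Y^r$, with the product measure, set
\[
A(x,\mathbf y):=\frac1r\sum_{l=1}^rF(x,y_l)g(y_l).
\]
Conditionally on $x$, the summands are independent with mean $G(x)$, so $\|A-G\|_2\leq\eps$.

Let $\cC$ be an $(n,\eps)$-code for $F$ of minimal size. For $\mathbf y\in Y^r$, define
\[
\cC_{\mathbf y}:=\Bigl\{\frac1r\sum_{l=1}^rc_l\cdot g^{[n]}(y_l):c_1,\dots,c_r\in\cC\Bigr\},
\]
where the product is taken coordinatewise. Since $|g|\leq1$,
\[
\dist\bigl(A^{[n]}(x,\mathbf y),\cC_{\mathbf y}\bigr)\leq\frac1r\sum_{l=1}^r\dist\bigl(F^{[n]}(x,y_l),\cC\bigr).
\]
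The right-hand side has $L^2$-norm at most $\eps$. It follows that
\[
\int_{Y^r}\int_X\dist\bigl(G^{[n]}(x),\cC_{\mathbf y}\bigr)^2\,d\mu(x)\,d\nu^{\otimes r}(\mathbf y)\leq4\eps^2.
\]
Thus $\cC_{\mathbf y}$ is an $(n,2\eps)$-code for $G$ for some $\mathbf y$, and $h_G(n,2\eps)\leq r\,h_F(n,\eps)$.
\end{proof}

For $\Gamma=\Z$, codes and coverings by balls carry the same information. No multiplicative constants are lost in the comparison, which matters for Theorem~\ref{thm:main}(ii).

\begin{lemma}\label{lem:comparison}
Let $(X,\mu,T)$ be a system, and let $P_1\leq P_2\leq\cdots$ be finite partitions generating its sigma-algebra.
\begin{enumerate}
\item[(i)] If $f$ labels the cells of a finite partition $P$ by distinct integers, then $\log B_P(n,\eps)\leq h_f(n,\eps/2)$ for all $n$ and $\eps$.
\item[(ii)] For every $f\in L^2(\mu)$ and $\eps>0$, there are $k$ and $\delta$ such that $h_f(n,\eps)\leq\log B_{P_k}(n,\delta)$ for all $n$.
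\end{enumerate}
Consequently, $\cH_X\preceq\Psi$ if and only if $V_\Psi(X)=L^2(\mu)$.
\end{lemma}

\begin{proof}
For (i), let $\cC$ be an $(n,\eps/2)$-code. By Markov's inequality, $f^{[n]}(x)$ is within $\sqrt\eps/2$ of $\cC$ on a set of measure at least $1-\eps$. If $f^{[n]}(x)$ and $f^{[n]}(x')$ are within this distance of the same element of $\cC$, then
\[
d_{P,n}(x,x')\leq|f^{[n]}(x)-f^{[n]}(x')|_n^2\leq\eps.
\]
Hence that set is covered by at most $|\cC|$ balls of radius $\eps$.

For (ii), choose $k$ and a $P_k$-measurable function $g$ with $\|f-g\|_2\leq\eps/2$, and put $M:=\sup|g|$. Take $B_{P_k}(n,\delta)$ balls of radius $\delta$ which cover measure at least $1-\delta$, and let $\cC$ be the set of values of $g^{[n]}$ at their centers. The squared distance from $g^{[n]}(x)$ to $\cC$ is at most $4M^2\delta$ on these balls, and at most $4M^2$ everywhere. So $\cC$ is an $(n,\eps/2)$-code for $g$ once $8M^2\delta\leq\eps^2/4$, and \eqref{eq:perturb} gives (ii).

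The last assertion follows from (i) and (ii), since $B_P(n,\delta)$ does not decrease when $P$ is refined or $\delta$ is made smaller.
\end{proof}

\section{Slow factors of Gaussian systems}\label{sec:gaussian}

Let $(Y,\nu)$ be a Gaussian $\Gamma$-system with Gaussian space $H$. For a closed subspace $K\subseteq H$, write $\cB(K)$ for the sigma-algebra that it generates.

Using a countable dense invariant subset $I\subseteq H$ as coordinates, we may assume that $Y=\R^I$, that $\nu$ is a centered Gaussian measure, and that $\Gamma$ permutes the coordinates. The involution
\begin{equation}\label{eq:rotation}
(y,y')\mapsto(z,z'):=\Bigl(\frac{y+y'}{\sqrt2},\frac{y-y'}{\sqrt2}\Bigr)
\end{equation}
then preserves $\nu\otimes\nu$ and commutes with $\Gamma$. This symmetry also underlies the malleability of Gaussian actions in the sense of Popa; see \cite{furman}. For $u\in H$, we have $u((y\pm y')/\sqrt2)=(u(y)\pm u(y'))/\sqrt2$ almost everywhere, since this holds for coordinates and passes to $L^2$-limits.

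We need two standard facts \cite[Chapters~2--4]{janson}. First, the functions
\[
\cE_u:=\exp\bigl(u-\|u\|_2^2/2\bigr),\qquad u\in H,
\]
have integral one and span a dense subspace of $L^2(\nu)$. Second, $L^2(\nu)$ is the orthogonal sum of the Wiener chaoses $H_m$, $m\geq0$, where $H_0$ consists of the constants and $H_1=H$, and the Mehler operator
\[
RF(y):=\int_YF\Bigl(\frac{y+y'}{\sqrt2}\Bigr)\,d\nu(y')
\]
acts on $H_m$ as multiplication by $2^{-m/2}$.

For $F\in L^2(\nu)$, define the normalized Laplace transform $\cL F(u):=\int F\cE_u\,d\nu$. The curve $t\mapsto\cE_{u+tw}$ is differentiable in $L^2(\nu)$, and its derivative at $0$ is $(w-\langle u,w\rangle)\cE_u$, which is bounded and linear in $w\in H$. Hence there is a gradient $DF(u)\in H$ such that
\[
\langle DF(u),w\rangle=\frac{d}{dt}\Big|_{t=0}\cL F(u+tw),\qquad w\in H.
\]
In particular, $DF(0)$ is the orthogonal projection of $F$ onto $H$.

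\begin{lemma}\label{lem:gradient}
Let $K\subseteq H$ be a closed subspace. A function $F\in L^2(\nu)$ is $\cB(K)$-measurable if and only if $DF(u)\in K$ for every $u\in H$.
\end{lemma}

\begin{proof}
Put $F':=\E(F\mid\cB(K))$. If $u\in K$ and $w\in H\ominus K$, then $w$ is independent of $\cB(K)$, and so $\E(\cE_{u+w}\mid\cB(K))=\cE_u$. Thus
\[
\cL F'(u+w)=\cL F(u).
\]
Since $\cL$ is injective, $F=F'$ if and only if $\cL F$ is invariant under translations by $H\ominus K$. This holds exactly when all its gradients are orthogonal to $H\ominus K$.
\end{proof}

If $\cA$ is a factor, the closed span of the vectors $DF(u)$, for $F\in L^2(\cA)$ and $u\in H$, is therefore the smallest closed subspace $K$ with $\cA\subseteq\cB(K)$. By minimality, it is invariant. This proves the existence of the Gaussian hull.

The following proof applies to every $\Gamma$ and every sequence $(p_n)$.

\begin{proof}[Proof of Proposition \ref{prop:slow_gaussian}]
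Write $V:=V_\Psi(Y)$ and $K:=V\cap H$. Lemma~\ref{lem:algebra} shows that $K$ is a closed subspace and that $L^2(\cB(K))\subseteq V$. We prove the opposite inclusion.

Let $F\in V$. Since $(y,y')\mapsto z$ is a factor map from $Y\times Y$ to $Y$, the function $F(z)$ belongs to $V_\Psi(Y\times Y)$. By Lemma~\ref{lem:averages}(ii), the function
\[
F_v(y):=\int_YF\Bigl(\frac{y+y'}{\sqrt2}\Bigr)\cE_v(y')\,d\nu(y')
\]
lies in $V$ for every $v\in H$.

The case $v=0$ shows that $RV\subseteq V$. For $G\in V$, the chaos decomposition gives
\[
DG(0)=\lim_{k\to\infty}2^{k/2}R^k\Bigl(G-\int_YG\,d\nu\Bigr)\qquad\text{in }L^2(\nu).
\]
As $V$ is closed, it follows that $DG(0)\in K$ for every $G\in V$.

We apply this to $G=F_v$. In the coordinates \eqref{eq:rotation},
\[
\cE_w(y)\,\cE_v(y')=\cE_{(w+v)/\sqrt2}(z)\,\cE_{(w-v)/\sqrt2}(z').
\]
Multiplying by $F(z)$ and integrating, with $z$ and $z'$ independent, we obtain
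\[
\cL F_v(w)=\cL F\Bigl(\frac{v+w}{\sqrt2}\Bigr).
\]
Differentiation at $w=0$ yields
\[
DF(v/\sqrt2)=\sqrt2\,DF_v(0)\in K.
\]
Since $v\in H$ was arbitrary, Lemma~\ref{lem:gradient} shows that $F$ is $\cB(K)$-measurable.
\end{proof}

\section{A single Gaussian variable}\label{sec:single}

Proposition~\ref{prop:slow_gaussian} leaves us with the task of deciding which elements of $H$ are slow. We do this now for $\Gamma=\Z$.

\begin{theorem}[Single variable case]\label{thm:single}
Let $u\in H$ be a unit vector, and put $\sigma:=\sigma_u$. For all $n\geq1$, $\eps\in(0,1)$, and $\eta>0$,
\begin{align}
h_u(n,2\eps)&\leq2\Bigl\lceil\frac{2\pi}{\eps}\Bigr\rceil\log\Bigl(1+\frac4{\eps^2}\Bigr)\,N_\sigma(n,\eps^2),\label{eq:upper}\\
h_u(n,\eta)&\geq\frac{\eps}{28}\Bigl(\log\Bigl(1+\frac{\eps}{\eta^2}\Bigr)-1\Bigr)\,N_\sigma(n,\eps).\label{eq:lower}
\end{align}
In particular, $h_u\asymp N_{\sigma_u}$.
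\end{theorem}

The lower bound rests on the following lemma, a variant of the classical estimate for the $\eps$-entropy of a Gaussian vector \cite{kolmogorov}.

\begin{lemma}\label{lem:vector}
Let $Z$ be a centered Gaussian vector in a finite-dimensional Euclidean space, with covariance operator $\Sigma$. Let $\eps,b>0$, and let $\Sigma'$ be a Hermitian operator on the complexified space such that
\[
0\leq\Sigma'\leq\Sigma,\qquad\tr\Sigma'\geq\eps,\qquad\|\Sigma'\|\leq b.
\]
If $\eta>0$ and $\cC$ is a finite set with $\E\dist(Z,\cC)^2\leq\eta^2$, then
\[
\log|\cC|\geq\frac{\eps}{2b}\Bigl(\log\Bigl(1+\frac{\eps}{\eta^2}\Bigr)-1\Bigr).
\]
\end{lemma}

\begin{proof}
Let $s>0$. A centered real Gaussian variable $\zeta$ of variance $\lambda$ satisfies
\[
\E e^{-s(\zeta-c)^2/2}=(1+s\lambda)^{-1/2}e^{-sc^2/(2+2s\lambda)}\leq(1+s\lambda)^{-1/2}
\]
for every $c\in\R$. Applying this in an eigenbasis of $\Sigma$ and using Jensen's inequality, we find
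\[
e^{-s\eta^2/2}\leq\E e^{-s\dist(Z,\cC)^2/2}\leq\sum_{c\in\cC}\E e^{-s|Z-c|^2/2}\leq|\cC|\det(1+s\Sigma)^{-1/2}.
\]
By concavity, $\log(1+s\lambda)\geq(\lambda/b)\log(1+sb)$ for $0\leq\lambda\leq b$. Hence
\[
\log\det(1+s\Sigma)\geq\log\det(1+s\Sigma')\geq\frac\eps b\log(1+sb).
\]
Combining the two estimates with $s=\eps/(b\eta^2)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $Z:=u^{[n]}$, and let $\Sigma$ be its covariance operator. We identify the complexification of $E_n$ with $\mathbb C^n$, with inner product $\langle a,a'\rangle=\frac1n\sum_ja_j\overline{a'_j}$. The vectors $v_\theta:=(e^{2\pi ij\theta})_{0\leq j<n}$ have norm one, and the definition and symmetry of $\sigma$ give
\begin{equation}\label{eq:covariance}
\langle\Sigma a,a\rangle=\E|\langle a,Z\rangle|^2=\int_\T|\langle a,v_\theta\rangle|^2\,d\sigma(\theta),\qquad a\in\mathbb C^n.
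\end{equation}

We begin with \eqref{eq:upper}. Choose $N:=N_\sigma(n,\eps^2)$ of the $n$-arcs with total measure at least $1-\eps^2$, and divide each into $L:=\lceil2\pi/\eps\rceil$ equal subarcs. Let $W\subseteq E_n$ be the span of the real and imaginary parts of the vectors $v_{\theta'}$, where $\theta'$ runs over the left endpoints of these subarcs. Then $\dim W\leq2LN$. Since $|v_\theta-v_{\theta'}|_n\leq2\pi n|\theta-\theta'|$, the vector $v_\theta$ is within $\eps$ of $W+iW$ for every $\theta$ in a chosen arc. Summing \eqref{eq:covariance} over an orthonormal basis of $W^\perp$, we get
\[
\E\dist(Z,W)^2=\int_\T\dist(v_\theta,W+iW)^2\,d\sigma(\theta)\leq2\eps^2.
\]

Let $Z'$ be the orthogonal projection of $Z$ onto $W$. Let $\cC$ be a maximal $\eps$-separated subset, containing $0$, of the ball of radius $2/\eps$ about $0$ in $W$. Comparing volumes gives $|\cC|\leq(1+4/\eps^2)^{\dim W}$. By convexity, $\E|Z'|_n^4\leq\E|Z|_n^4\leq\E u^4=3$, and therefore
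\[
\E\dist(Z',\cC)^2\leq\eps^2+\E\bigl(|Z'|_n^2\,1_{|Z'|_n>2/\eps}\bigr)\leq\eps^2+\tfrac34\eps^2.
\]
By Pythagoras' theorem, $\cC$ is an $(n,2\eps)$-code for $u$. This proves \eqref{eq:upper}.

For \eqref{eq:lower}, put $N:=N_\sigma(n,\eps)$. Remove from $\T$ the $N-1$ arcs of largest measure among the $n$-arcs, and call the remaining set $U$. By minimality of $N$, we have $\sigma(U)>\eps$. Every remaining arc has measure at most $1/N$. Define $\Sigma'$ by
\[
\langle\Sigma'a,a\rangle:=\int_U|\langle a,v_\theta\rangle|^2\,d\sigma(\theta).
\]
Then $0\leq\Sigma'\leq\Sigma$ and $\tr\Sigma'=\sigma(U)>\eps$.

We bound $\|\Sigma'\|$ by Gallagher's argument for the large sieve \cite{gallagher}. Fix $a$, and let $\phi(\theta):=\langle a,v_\theta\rangle$. With respect to Lebesgue measure, Parseval's identity gives $\|\phi\|_2^2=|a|_n^2/n$ and $\|\phi'\|_2\leq2\pi n\|\phi\|_2$. On every $n$-arc $J$,
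\[
\sup_J|\phi|^2\leq n\int_J|\phi|^2\,d\theta+2\int_J|\phi\phi'|\,d\theta.
\]
Summing over $J$ and using the Cauchy--Schwarz inequality, we obtain
\[
\langle\Sigma'a,a\rangle\leq\frac1N\sum_J\sup_J|\phi|^2\leq\frac{1+4\pi}{N}|a|_n^2\leq\frac{14}N|a|_n^2.
\]
Now \eqref{eq:lower} is Lemma~\ref{lem:vector} with $b=14/N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

If $\tau\ll\sigma$ are probability measures, then for every $\eps$ there is $\delta$ such that $\sigma(A)\leq\delta$ implies $\tau(A)\leq\eps$. Hence $N_\tau\preceq N_\sigma$. With this observation, the preceding sections combine as follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every unit vector $u\in H$ satisfies $\sigma_u\ll\sigma$, so Theorem~\ref{thm:single} gives $h_u\preceq N_\sigma$. Since $H$ generates the sigma-algebra of $Y$, Lemma~\ref{lem:algebra} shows that every function in $L^2(\nu)$ is $N_\sigma$-slow. By Lemma~\ref{lem:comparison}, this proves (i) and $\cH_Y\preceq N_\sigma$.

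Let $\xi\in H$ be a unit vector with $\sigma_\xi=\sigma$. Given $C$ and $\delta$, the estimate \eqref{eq:lower} provides $\eta>0$ such that
\[
h_\xi(n,\eta)\geq CN_\sigma(n,\delta)\qquad\text{for all }n.
\]
Lemma~\ref{lem:comparison}(ii) now gives (ii), as well as $N_\sigma\preceq\cH_Y$.

For (iii), let $X$ be a non-trivial factor of $Y$, let $\widetilde X$ be its Gaussian hull, and put $\Psi:=\cH_X$. By Lemma~\ref{lem:comparison}, every square-integrable function on $X$ is $\Psi$-slow. By Lemma~\ref{lem:algebra} and Proposition~\ref{prop:slow_gaussian}, the space $V_\Psi(Y)$ is the $L^2$-space of a Gaussian factor. This factor contains $X$, and hence contains $\widetilde X$. Thus $\cH_{\widetilde X}\preceq\cH_X$, again by Lemma~\ref{lem:comparison}. The same lemma gives $\cH_X\preceq\cH_{\widetilde X}$, because $X$ is a factor of $\widetilde X$. Applying the first part of the proof to the Gaussian system $\widetilde X$, we conclude that
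\[
\cH_X\asymp\cH_{\widetilde X}\asymp N_\tau.\qedhere
\]
\end{proof}

The same ingredients characterize the Gaussian systems which are disjoint from all systems of a given growth.

\begin{corollary}\label{cor:disjoint}
Let $Y$ be a Gaussian system with spectral measure $\sigma$, and let $\Psi$ be a gauge. Then $Y$ is disjoint from every system $X$ with $\cH_X\preceq\Psi$ if and only if no symmetric probability measure $\tau\ll\sigma$ satisfies $N_\tau\preceq\Psi$.
\end{corollary}

\begin{proof}
Suppose that such a $\tau$ exists. By the spectral theorem, $\tau=\sigma_u$ for a unit vector $u\in H$. The factor generated by $u$ is non-trivial, so it is not disjoint from $Y$, and its scaling entropy is the class of $N_\tau$.

Conversely, let $\lambda$ be a joining of $X$ and $Y$ other than the product measure, where $\cH_X\preceq\Psi$. Then $\E_\lambda(f\mid Y)$ is non-constant for some $f\in L^2(\mu)$, and it is $\Psi$-slow by Lemmas~\ref{lem:comparison} and~\ref{lem:averages}(i). By Proposition~\ref{prop:slow_gaussian}, there is a $\Psi$-slow unit vector $u\in H$. Theorem~\ref{thm:single} gives $N_{\sigma_u}\preceq\Psi$.
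\end{proof}

We illustrate the formula with two examples.

\begin{example}\label{ex:rates}
Let $(b_n)$ be non-decreasing and unbounded, with $b_1=1$ and $b_{2n}\leq2b_n$. The integers $k_m:=\lfloor\log_2b_{2^m}\rfloor$ have increments $0$ or $1$. Let $\sigma_0$ be the law of
\[
\sum_{m\geq1:\ k_m>k_{m-1}}\omega_m2^{-m},
\]
where the $\omega_m$ are independent and uniform on $\{0,1\}$. This measure has no atoms, and it gives mass $2^{-k_m}$ to each of $2^{k_m}$ dyadic arcs of length $2^{-m}$. Its symmetrization $\sigma$ therefore satisfies
\[
(1-\eps)2^{k_m-1}\leq N_\sigma(n,\eps)\leq6\cdot2^{k_m}\qquad\text{for }2^m\leq n<2^{m+1}.
\]
We obtain a weakly mixing Gaussian system with $\cH_Y\asymp b_n$. For $b_n=1+\log n$, taking $X=Y$ shows that mixing cannot be replaced by weak mixing in Theorem~\ref{thm:mixing}.
\end{example}

\begin{example}
Suppose that $\sigma$ has exact dimension $s$, meaning that
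\[
\sigma([\theta-1/n,\theta+1/n])=n^{-s+o(1)}\qquad\text{for $\sigma$-almost every }\theta.
\]
Let $\tau\ll\sigma$ be a probability measure, and let $\eps\in(0,1)$. By Egorov's theorem, the estimate is uniform on a set $G$ with $\tau(G)>\max\{1-\eps,(1+\eps)/2\}$. At most $n^{s+o(1)}$ of the $n$-arcs meet $G$, and each of them has $\sigma$-measure at most $n^{-s+o(1)}$. A set of $\tau$-measure at least $1-\eps$ meets $G$ in $\tau$-measure at least $(1-\eps)/2$, and hence in $\sigma$-measure bounded away from zero. It follows that $N_\tau(n,\eps)=n^{s+o(1)}$.

By Theorem~\ref{thm:main}(iii), every non-trivial factor $X$ of $Y$ thus satisfies $\cH_X(n,\eps)=n^{s+o(1)}$ for all small $\eps$. Systems with a similar uniformity of entropy dimension, and the disjointness that it implies, were studied by Dou, Huang, and Park \cite{dhp}.
\end{example}

\section{Proof of Theorem \ref{thm:mixing}}\label{sec:mixing}

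A finite positive measure on $\T$ is Rajchman if its Fourier coefficients tend to zero. This property passes to absolutely continuous measures, as one sees by approximating the density by trigonometric polynomials. In a mixing system, the spectral measure of every function of mean zero is Rajchman.

The next lemma shows that logarithmic growth of $N_\tau$ excludes Rajchman measures from all convolution powers of $\tau$. The use of Dirichlet's theorem for sets covered by few arcs is classical; compare Kahane \cite{kahane}.

\begin{lemma}\label{lem:dirichlet}
Let $\tau$ be a probability measure on $\T$. Suppose that there is a sequence $n_k\to\infty$ such that $N_\tau(n_k,\eps)=O_\eps(\log n_k)$ for every $\eps\in(0,1)$. If $m\geq1$ and $\rho\leq\tau^{*m}$ is a Rajchman measure, then $\rho=0$.
\end{lemma}

\begin{proof}
Suppose that $a:=\rho(\T)>0$. Write $d\rho=w\,d\tau^{*m}$ with $0\leq w\leq1$, and lift $\rho$ to the measure
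\[
d\widetilde\rho:=w(\theta_1+\dots+\theta_m)\,d\tau^{\otimes m}
\]
on $\T^m$. Choose $C\geq1$ such that $N_\tau(n_k,a/(2m))\leq C\log n_k$ for all large $k$. Fix an integer $L>4m$, and put $r:=\lceil4mC\log L\rceil$.

Let $n=n_k$ be large. There is a union $A$ of at most $C\log n$ of the $n$-arcs with $\tau(A)\geq1-a/(2m)$. Since $\widetilde\rho\leq\tau^{\otimes m}$, we have $\widetilde\rho(A^m)\geq a/2$. Divide these arcs into $r$ groups, each with at most $1+(C\log n)/r$ members. By the pigeonhole principle, there are $m$ groups, not necessarily distinct, whose unions $A_1,\dots,A_m$ satisfy
\[
\widetilde\rho(A_1\times\dots\times A_m)\geq\frac{a}{2r^m}.
\]
Let $\alpha_1,\dots,\alpha_J$ be the left endpoints of the arcs in these groups. The choice of $r$ gives $L^J\leq L^mn^{1/4}$.

Write $\|\cdot\|_\T$ for the distance to the nearest integer, and let $Q:=\lceil n^{1/4}\rceil$. By Dirichlet's theorem on simultaneous approximation, there is an integer $1\leq q'\leq L^J$ such that $\|q'Q\alpha_j\|_\T\leq1/L$ for all $j$. The integer $q_k:=q'Q$ lies between $n^{1/4}$ and $2L^mn^{1/2}$. For large $k$, every $\theta\in A_1\cup\dots\cup A_m$ therefore satisfies
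\[
\|q_k\theta\|_\T\leq\frac1L+\frac{q_k}n\leq\frac2L.
\]
Consequently,
\[
\rho\bigl(\{\theta:\|q_k\theta\|_\T\leq2m/L\}\bigr)\geq\frac a{2r^m}.
\]

Since $\rho$ is Rajchman and $q_k\to\infty$, the images of $\rho$ under $\theta\mapsto q_k\theta$ converge weakly to $a$ times Lebesgue measure. Hence $4m/L\geq1/(2r^m)$. This fails for large $L$, because $r=O(\log L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Suppose that $X$ and $Y$ have a joining $\lambda$ other than the product measure. Choose $f\in L^2(\mu)$ of mean zero such that $F:=\E_\lambda(f\mid Y)$ is non-zero. Conditional expectation is a contraction intertwining the two systems, so the spectral measures satisfy $\sigma_F\leq\sigma_f$. Thus $\sigma_F$ is Rajchman, whichever of the two systems is mixing.

Let $\Psi:=\cH_X$ and $K:=V_\Psi(Y)\cap H$. By Lemmas~\ref{lem:comparison} and~\ref{lem:averages}(i), the function $F$ is $\Psi$-slow. By Proposition~\ref{prop:slow_gaussian}, it is measurable with respect to the Gaussian factor $\cB(K)$, and in particular $K\neq\{0\}$. Let $\tau$ be a spectral measure of this factor. Theorem~\ref{thm:single} gives $N_\tau\preceq\cH_X$, so $\tau$ satisfies the hypothesis of Lemma~\ref{lem:dirichlet}.

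On functions of mean zero, the maximal spectral type of a Gaussian system with spectral measure $\tau$ is that of $\sum_{m\geq1}\tau^{*m}/m!$; see \cite[Chapter~14]{cfs}. Hence the minimum $\sigma_F\wedge\tau^{*m}$ is non-zero for some $m\geq1$. It is Rajchman, which contradicts Lemma~\ref{lem:dirichlet}.
\end{proof}

Let us also verify the complexity bound claimed in the introduction. A compact Riemannian manifold $X$ has $r$-dense subsets of size $O(1+r^{-\dim X})$. So if $f^{[n]}\colon X\to E_n$ is $\Lambda$-Lipschitz, the image of an $(\eps/\Lambda)$-dense set is an $(n,\eps)$-code, and
\begin{equation}\label{eq:smooth}
h_f(n,\eps)=O\bigl(\log(2+\Lambda/\eps)\bigr).
\end{equation}
If $f$ is Lipschitz and $\|DT^n\|_\infty$ grows at most polynomially, then $\Lambda$ may be taken polynomial in $n$. Lipschitz functions are dense in $L^2(\mu)$, so Lemmas~\ref{lem:algebra} and~\ref{lem:comparison} give $\log B_P(n,\eps)=O_{P,\eps}(1+\log n)$.

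\section{Proof of Theorem \ref{thm:kazhdan}}\label{sec:kazhdan}

A countable group with property $(T)$ is finitely generated, and each of its orthogonal representations without non-zero invariant vectors has no almost invariant unit vectors; see \cite{bhv}. Let $p$ be the uniform measure on a finite symmetric generating set of $\Gamma$ containing the identity. We apply Sections~\ref{sec:slow} and~\ref{sec:gaussian} with $p_n:=p^{*n}$ and the gauge $\Psi(n,\eps):=n$.

\begin{proof}[Proof of Theorem \ref{thm:kazhdan}]
If $f$ is a Lipschitz function on $X$, then the Lipschitz constant of $f^{[n]}$ grows at most exponentially in $n$. By \eqref{eq:smooth}, the function $f$ is $\Psi$-slow. Lemma~\ref{lem:algebra} then gives $V_\Psi(X)=L^2(\mu)$.

Let $(Y,\nu)$ be an ergodic Gaussian action, and let $\pi$ be the representation of $\Gamma$ on $H$. There is no non-zero finite-dimensional invariant subspace of $H$, since the sum of the squares of an orthonormal basis of it would be a non-constant invariant function on $Y$. Hence no non-zero Hilbert--Schmidt operator commutes with $\pi$, that is, $\pi\otimes\pi$ has no non-zero invariant vector. By property $(T)$, and because $p$ charges the identity, the operator
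\[
M:=\sum_\gamma p(\gamma)\,\pi(\gamma)\otimes\pi(\gamma)
\]
satisfies $\|M\|\leq\kappa$ for some $\kappa\in(0,1)$.

Let $u\in H$ be a unit vector, and let $\Sigma$ be the covariance operator of $u^{[n]}$. Then $\tr\Sigma=1$, and the symmetry of $p_n$ gives
\begin{align*}
\|\Sigma\|^2\leq\tr(\Sigma^2)&=\sum_{\gamma,\gamma'}p_n(\gamma)p_n(\gamma')\langle\pi(\gamma)u,\pi(\gamma')u\rangle^2\\
&=\|M^n(u\otimes u)\|^2\leq\kappa^{2n}.
\end{align*}
Lemma~\ref{lem:vector}, with $\Sigma'=\Sigma$, $\eps=1$, and $\eta=1/2$, yields
\[
h_u(n,1/2)\geq\frac{\log5-1}{2}\,\kappa^{-n}.
\]
Thus no non-zero element of $H$ is $\Psi$-slow. By Proposition~\ref{prop:slow_gaussian}, the space $V_\Psi(Y)$ consists of the constants.

If $\lambda$ is a joining of $X$ and $Y$, Lemma~\ref{lem:averages}(i) now shows that $\E_\lambda(f\mid Y)$ is constant for every $f\in L^2(\mu)$. Therefore $\lambda=\mu\otimes\nu$. The last assertion of the theorem follows because a system is never disjoint from one of its non-trivial factors.
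\end{proof}

\begin{thebibliography}{99}

\bibitem{afru}
A.~Avila, G.~Forni, D.~Ravotti, and C.~Ulcigrai, \emph{Mixing for smooth time-changes of general nilflows}, Adv. Math. \textbf{385} (2021).

\bibitem{bhv}
B.~Bekka, P.~de la Harpe, and A.~Valette, \emph{Kazhdan's property $(T)$}, Cambridge University Press, 2008.

\bibitem{cfs}
I.~P. Cornfeld, S.~V. Fomin, and Ya.~G. Sinai, \emph{Ergodic theory}, Springer, 1982.

\bibitem{delarue}
T.~de la Rue, \emph{Entropie d'un syst\`eme dynamique gaussien: cas d'une action de $\Z^d$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{317} (1993), 191--194.

\bibitem{djl}
A.~del Junco and M.~Lema\'nczyk, \emph{Simple systems are disjoint from Gaussian systems}, Studia Math. \textbf{133} (1999), 249--256.

\bibitem{dhp}
D.~Dou, W.~Huang, and K.~K. Park, \emph{Entropy dimension of measure preserving systems}, Trans. Amer. Math. Soc. \textbf{371} (2019), 7029--7065.

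\bibitem{ferenczi}
S.~Ferenczi, \emph{Measure-theoretic complexity of ergodic systems}, Israel J. Math. \textbf{100} (1997), 189--207.

\bibitem{furman}
A.~Furman, \emph{On Popa's cocycle superrigidity theorem}, Int. Math. Res. Not. IMRN (2007).

\bibitem{gallagher}
P.~X. Gallagher, \emph{The large sieve}, Mathematika \textbf{14} (1967), 14--20.

\bibitem{janson}
S.~Janson, \emph{Gaussian Hilbert spaces}, Cambridge University Press, 1997.

\bibitem{kahane}
J.-P. Kahane, \emph{A metric condition for a closed circular set to be a set of uniqueness}, J. Approx. Theory \textbf{2} (1969), 233--236.

\bibitem{kkw}
A.~Kanigowski, A.~Katok, and D.~Wei, \emph{Survey on entropy-type invariants of sub-exponential growth in dynamical systems}, arXiv:2004.04655.

\bibitem{kklr}
A.~Kanigowski, J.~Ku{\l}aga-Przymus, M.~Lema\'nczyk, and F.~K. Richter, \emph{On arithmetic functions orthogonal to deterministic sequences}, Adv. Math. \textbf{428} (2023).

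\bibitem{kvw}
A.~Kanigowski, K.~Vinhage, and D.~Wei, \emph{Slow entropy of some parabolic flows}, Comm. Math. Phys. \textbf{370} (2019), 449--474.

\bibitem{kt}
A.~Katok and J.-P. Thouvenot, \emph{Slow entropy type invariants and smooth realization of commuting measure-preserving transformations}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{33} (1997), 323--338.

\bibitem{kolmogorov}
A.~N. Kolmogorov, \emph{On the Shannon theory of information transmission in the case of continuous signals}, IRE Trans. Inform. Theory \textbf{2} (1956), 102--108.

\bibitem{lpr}
M.~Lema\'nczyk, F.~Parreau, and E.~Roy, \emph{Joining primeness and disjointness from infinitely divisible systems}, Proc. Amer. Math. Soc. \textbf{139} (2011), 185--199.

\bibitem{lpt}
M.~Lema\'nczyk, F.~Parreau, and J.-P. Thouvenot, \emph{Gaussian automorphisms whose ergodic self-joinings are Gaussian}, Fund. Math. \textbf{164} (2000), 253--293.

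\bibitem{ravotti}
D.~Ravotti, \emph{Polynomial mixing for time-changes of unipotent flows}, arXiv:2011.11213.

\bibitem{rt}
V.~V. Ryzhikov and J.-P. Thouvenot, \emph{Disjointness, divisibility, and quasi-simplicity of measure-preserving actions}, Funct. Anal. Appl. \textbf{40} (2006), 237--240.

\bibitem{thouvenot}
J.-P. Thouvenot, \emph{Some properties and applications of joinings in ergodic theory}, in: Ergodic theory and its connections with harmonic analysis, Cambridge University Press, 1995, 207--235.

\bibitem{vvz}
A.~M. Vershik, G.~A. Veprev, and P.~B. Zatitskii, \emph{Dynamics of metrics in measure spaces and scaling entropy}, Russian Math. Surveys \textbf{78} (2023); arXiv:2311.14550.

\end{thebibliography}

\end{document}
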